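# Out-of-equilibrium dynamical equations of particle systems beyond infinite dimension: the 1/d expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Langevin dynamics of a dense system of interacting particles reduces, for $d\to\infty$, to a self-consistent scalar stochastic process. We show that this mean-field theory is the first term of an asymptotic series in $1/d$, and we obtain closed equations for the next term, at any rescaled density and arbitrarily far from equilibrium. These equations are linear and causal, and their coefficients are force correlations and responses of the mean-field process. They give the correction to the mean-square displacement, the response and pair observables, as well as the time-dependent non-Gaussian parameter. A cavity argument proves the expansion to all orders for the time-discretised dynamics, both in Euclidean space after a quench from infinite temperature and in the Mari–Kurchan model at any initial temperature. A formal path-integral calculation gives the same first correction and extends to continuous time. As applications, we show how the equivalence between the liquid and the random Lorentz gas fails at order $1/d$, and we compute the non-Gaussian parameter of dilute Brownian hard spheres.

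## I. Introduction

The limit of infinite spatial dimension is one of the few in which the dynamics of a dense liquid can be solved. The equilibrium solution was found in Refs. [1,2]. Agoritsas, Maimbourg and Zamponi [3] extended it to general non-equilibrium protocols. The resulting dynamical mean-field theory (DMFT) was later rederived by a refined cavity method [4] and solved numerically in equilibrium [5].

One motivation for this theory was to start an expansion in $1/d$ [3,6]. Progress in that direction has mostly concerned statics. The Gaussian cage ansatz can be evaluated in finite $d$ [7], but it misses the measured $1/d$ corrections [8]. Cage fluctuations in the arrested phase were computed with replicas in Refs. [9,10].

For the dynamics, Charbonneau, Hu and Morse [11] measured the $1/d$ corrections to the mean-square displacement (MSD) and the non-Gaussian parameter in two minimal models. They left the calculation of these quantities as an open problem. Mode-coupling theory provides an approximation [12]. To our knowledge, no exact dynamical equations beyond leading order have been published.

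Here we derive such equations in the isotropic non-equilibrium setting of Ref. [3].

- We prove that single-particle and pair observables have an asymptotic expansion in integer powers of $1/d$, with the thermodynamic limit taken first.
- We express the first correction through two linear equations built on the DMFT solution.
- We show that causality makes both equations uniquely solvable at every density, without any stability assumption.

The proof holds for a fixed number of time steps and for smooth bounded forces of finite range. The continuous-time and hard-sphere statements are formal, like the path integrals of Ref. [3], and are marked as such.

Several tools are borrowed. The virial functional of trajectories comes from Refs. [1,3,13], and cavity recursions for trajectories are standard on sparse graphs [14]. The combination of loop equations with concentration bounds comes from random matrix theory [15]. The effective action of Sec. V is analogous to the next-to-leading $1/N$ action of vector models [16]. Rigorous leading-order DMFT is available for algorithms with random data [17]. Our proof rests on representing the response field as a complex random vector, whose overlaps can be shown to concentrate one time step after another.

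Sec. II defines the problem. Secs. III and IV contain the proof, and Sec. V the path-integral derivation. The results are collected in Sec. VI and applied in Sec. VII. A reader interested only in the equations needs Secs. II, IV A, IV E and VI.

## II. Setting of the problem

We consider $N$ particles in a periodic box at number density $\rho$, with the interaction range as unit of length. The mean number of particles in a unit ball is $d\hat\varphi$, and $\hat\varphi$ is fixed. The pair potential is $\bar v(h)$, where
$$h=\tfrac d2(r^2-1),\qquad f=-\bar v',\qquad g=e^{-\beta_0\bar v},$$
and $\beta_0$ is the initial inverse temperature. Ref. [3] uses the gap $d(r-1)$. The two choices agree at $d=\infty$, but one must be fixed to define the $1/d$ terms.

Let $U_i$ be $d$ times the displacement of particle $i$, so that $r_{ij}(t)=r_{ij}(0)+[U_i(t)-U_j(t)]/d$. The dynamics is
$$\sum_{s=1}^{t+1}A_{ts}U_i(s)=\sum_{j\ne i}f(h_{ij}(t))\,r_{ij}(t)+\xi_i(t),\qquad t=0,\dots,n-1, \tag{1}$$
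with $U_i(0)=0$ and $A_{t,t+1}\neq0$. The noise components are independent centred Gaussian processes with covariance $\Gamma_{ts}$.

The overdamped equation of Ref. [3], discretised à la Itô with step $\tau$, corresponds in its notation to
$$(AU)(t)=2\hat\zeta\,\frac{U(t+1)-U(t)}\tau,\qquad \Gamma_{ts}=\frac{4T\hat\zeta}{\tau}\delta_{ts}+2\mathcal G_C(t,s).$$
Inertia and retarded friction only change $A$, and Gaussian initial velocities can be absorbed into $\xi$. No fluctuation–dissipation relation is assumed.

**Hypotheses.** The potential vanishes for $h\ge0$. The function $f$ is smooth and bounded with all its derivatives, $g$ is bounded, and $\Gamma$ is positive definite. The data $n,A,\Gamma,f,g,\hat\varphi$ do not depend on $d$. Positive constants $\mathsf C,\mathsf c$ may depend on these data and change from line to line, and $d$ is taken large enough.

We treat two initial ensembles.

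- **(E)** The Euclidean system with independent uniform positions, so that $\beta_0=0$.
- **(MK)** The Mari–Kurchan model [13] with its planted Boltzmann measure at any $\beta_0$. The shifted separations $r_{ij}(0)=-r_{ji}(0)$ are then independent, with density proportional to $g$.

For a tagged particle, let $\eta$ be an independent copy of its noise, and define
$$x_t=U(t),\qquad x_{t^*}=\tilde U(t)=\sum_s(\Gamma^{-1})_{ts}\,[\xi(s)+\mathrm i\eta(s)],\qquad q_{ab}=\frac{x_a\cdot x_b}d . \tag{2}$$
The dot product involves no complex conjugation. The indices $a,b,k,l$ run over the *position* indices $t$ and the *response* indices $t^*$, ordered in time as
$$0^*<1<1^*<\dots<(n-1)^*<n,$$
and are summed when repeated. The mean of $q_{ts}$ is the displacement correlation. By Gaussian integration by parts, the mean of $q_{ts^*}$ is the response to a force applied at step $s$.

A *pair observable* is
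$$X_O=\frac1d\sum_{j\ne i}O\big(h_{ij}(0),\dots,h_{ij}(n)\big),$$
where $O$ is smooth, bounded with all its derivatives, and zero when all its arguments are non-negative. If $f$ has compact support, the energy and virial pressure are combinations of such observables.

For $X$ a polynomial in $q$ or a pair observable, we write $\langle X\rangle=\mathbb E[X\,1_{|X|\le d}]$. The restriction removes an event that will be shown to have exponentially small probability.

## III. Derivation via a dynamical cavity method

### A. Reduction to a tree

Set $\epsilon=d^{-1/4}$ and $r_c=1+2\epsilon$. Consider a random tree in which the initial separations between a vertex and its children form a Poisson process of intensity $\rho g$ on the ball of radius $r_c$. Only adjacent vertices interact. The mean degree is $e^{o(d)}$, and the trajectory of the root depends only on the first $n$ generations. We say that two particles *touch* when $|r_{ij}|\le1$.

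**Lemma 1.** *With probability at least $1-e^{-\mathsf cd}$, the root touches at most $\mathsf Cd$ particles and $|x_a|\le\mathsf C\sqrt d$ for all $a$.*

*Proof.* Fix a vertex $i$ and condition on everything except its children and their subtrees. Up to its first contact with $i$, a child moves as if the edge were absent. At each time $t=0,\dots,n$, reveal the children that touch $i$ for the first time, together with their subtrees.

The position $U_i(t)$ is determined by what was revealed earlier. The new contact vectors are therefore conditionally Poisson, with intensity at most $\rho\sup g$ on the unit ball. Hence all first-contact vectors $r_j$ can be embedded in a Poisson process of intensity $(n+1)\rho\sup g$ on that ball.

For this process and any unit vector $\mathbf e$, we have $\mathbb E\exp(\sqrt d\sum_j|\mathbf e\cdot r_j|)\le e^{\mathsf Cd}$. The unit sphere has a $\frac12$-net of at most $5^d$ points. Adding the standard Poisson and Gaussian tail bounds, we find that outside an event of probability $e^{-d}$,
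$$\#\{j\}\le\mathsf Cd,\qquad \sup_{\mathbf e}\sum_j|\mathbf e\cdot r_j|\le\mathsf C\sqrt d,\qquad |\xi_i|+|\eta_i|\le\mathsf C\sqrt d .$$
A union bound gives these inequalities at all vertices of depth at most $n$.

The vector $r_{ij}(t)$ differs from $r_j$ by at most $4\max|U|/d$, where the maximum is over $i$, its children, and times up to $t$. The total force on $i$ is thus at most $\mathsf C(\sqrt d+\max|U|)$. By induction on $t$, Eq. (1) gives $|U_i(t)|\le\mathsf C\sqrt d$ at all depths up to $n-t$. ∎

**Lemma 2.** *In both ensembles, as $N\to\infty$, the law of $(x,X_O)$ is within total variation distance $e^{-\mathsf cd}$ of its law at the root of the tree.*

*Proof.* Join the pairs with $|r_{ij}(0)|\le r_c$. Call *truncated* the dynamics in which only joined pairs interact or touch.

We first compare the neighbourhood of depth $n+1$ with the tree. In (MK) the edges are independent, and the neighbourhood converges to the tree as $N\to\infty$. In (E) the positions converge locally to a Poisson process. Its exploration can be coupled to the tree unless two non-adjacent vertices lie within distance $r_c$.

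The separation of two such vertices is a sum of at least two independent vectors uniform in the ball of radius $r_c$. The sum of all but the last has length below $r_c/2$ with probability at most $2^{-d}$. Otherwise the last step ends within $r_c$ of the origin with probability at most $(15/16)^{d/2}$. The expected number of pairs of vertices is $e^{o(d)}$, so the coupling fails with probability at most $e^{-\mathsf cd}$.

We next compare the two dynamics. Call a particle *bad at time $t$* if, at some time up to $t$, its two trajectories differ or its truncated displacement exceeds $\epsilon$. Let $p_t$ be the probability of this event, so $p_0=0$.

Two touching particles that are not bad are joined. A particle that is not bad, and has touched no bad particle in either dynamics, thus feels the same forces in both. Lemma 1 then gives
$$p_{t+1}\le p_t+p_t'+e^{-\mathsf cd},$$
where $p'_t$ is the probability of not being bad while having touched a particle that is bad at time $t$.

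In (MK), reveal separations at first contact, as in Lemma 1. The unrevealed ones remain conditionally independent, so the number of particles touched by a given one has moments $e^{o(d)}$. Exchangeability and the Cauchy–Schwarz inequality give $p_t'\le e^{o(d)}\sqrt{p_t}$.

In (E), let $\mu=d\hat\varphi(1+3\epsilon)^d=e^{o(d)}$. Call a particle *crowded* if it starts in some ball of radius $r_c$ containing more than $10\mu$ other initial positions. An $\epsilon$-net of the possible centres bounds the probability of this by $(\mathsf C/\epsilon)^de^{-\mu}\le e^{-d}$.

A particle that is not bad and touches $j$ started within $r_c$ of one of the $n+1$ true positions of $j$. Each bad particle therefore touches at most $\mathsf C\mu$ particles that are neither bad nor crowded. It follows that $p'_t\le\mathsf C\mu p_t+e^{-d}$.

In both cases, induction gives $p_n+p_n'\le e^{-\mathsf cd}$. ∎

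On the tree, $|U|\le\mathsf C(\text{degree}+|\xi|)$, so all moments of our observables are $e^{o(d)}$. By the two lemmas, $\langle X\rangle$ differs from the tree average by $O(e^{-\mathsf cd})$. From now on $\mathbb E$ denotes the tree average.

### B. An exact path integral

Let $x'$ be an independent copy of $x$, with average $\mathbb E'$. Define
$$w=x-x',\qquad S_{ab}=\frac{x'_a\cdot x_b}d,\qquad Q_{ab}=\frac{w_a\cdot w_b}d=(q+q'-S-S^T)_{ab}.$$
For an initial separation $r_0$ with gap $h_0$, and with $w_0=0$, set
$$H_t=h_0+r_0\cdot w_t+\tfrac12Q_{tt},\qquad H_{t^*}=r_0\cdot w_{t^*}+Q_{tt^*},\qquad W=\exp\sum_{t=0}^{n-1}f(H_t)H_{t^*}. \tag{3}$$
Thus $H_t$ is the gap of $r(t)=r_0+w_t/d$, and $H_{t^*}=r(t)\cdot w_{t^*}$. The *Mayer functionals* are
$$\Phi_d=\frac\rho d\int_{|r_0|\le r_c}dr_0\,g(h_0)\,(W-1),\qquad \Phi^O_d=\frac\rho d\int_{|r_0|\le r_c}dr_0\,g(h_0)\,O(H)\,W .$$

Let $\gamma_\Gamma$ be the noise density. For fixed subtrees, the force $F[U](t)$ on the root depends only on $U(1),\dots,U(t)$. The map $U\mapsto\xi=AU-F[U]$ is therefore triangular with constant Jacobian, and $U$ has density proportional to $\gamma_\Gamma(AU-F[U])$. Adding a causal force $\mathbf f$ multiplies this density by
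$$\frac{\gamma_\Gamma(\xi-\mathbf f)}{\gamma_\Gamma(\xi)}=\mathbb E_\eta\,e^{\tilde U\cdot\mathbf f}, \tag{4}$$
where the product includes a sum over times. Moreover, if $\Theta$ is entire of exponential type in $\tilde U$, a shift of contour gives
$$\gamma_\Gamma(\xi)\,\mathbb E_\eta\Theta(U,\tilde U)\ \propto\int_{\mathrm i\mathbb R^{nd}}d\tilde U\;\Theta(U,\tilde U)\,e^{\frac12\tilde U\Gamma\tilde U-\tilde U\cdot\xi}.$$

It remains to average $e^{\tilde U\cdot F[U]}$ over the subtrees at fixed $U$. The children are then independent. Each behaves as a copy of the root subject to the extra force $-\mathbf f(t)$, where $\mathbf f(t)=f(H_t)r(t)$. By Eq. (4), the average of $e^{\tilde U\cdot\mathbf f}$ over one child is $\mathbb E'W$. The exponential formula for Poisson processes [18] now yields
$$\mathbb E\,\Theta(x)\ \propto\int dU\int_{\mathrm i\mathbb R^{nd}}d\tilde U\;\Theta(x)\,e^{\mathcal A(x)},\qquad \mathcal A=-\frac d2\operatorname{tr}Kq+d\,\mathbb E'\Phi_d,\qquad K=\begin{pmatrix}0&A^T\\A&-\Gamma\end{pmatrix}. \tag{5}$$

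Likewise, Mecke's formula [18] expresses $\mathbb EX_O$ as an integral over two independent trees joined by one edge. Applying Eq. (4) to both roots gives
$$\mathbb EX_O=\mathbb E\,\Phi_d^O . \tag{6}$$

### C. The Mayer functional at large $d$

Let $P$ be the Gram matrix, divided by $d$, of the $3n$ real vectors $w_t$, $\operatorname{Re}w_{t^*}$, $\operatorname{Im}w_{t^*}$. The matrix $Q$ is a linear function of $P$.

**Lemma 3.** *The functionals $\Phi_d$ and $\Phi_d^O$ are smooth in $P$ and depend on it only through $Q$. They and all their derivatives have asymptotic expansions in $1/d$, uniformly for bounded $P$.*

*Proof.* Let $Y$ be the scalar products of $r_0$ with the $3n$ vectors. At fixed $|r_0|$, the characteristic function of $Y$ is
$${}_0F_1\!\left(;\tfrac{d'}2;-\tfrac d4|r_0|^2\,\mathbf kP\mathbf k\right),\qquad d'=d .$$
A variation $\delta P$ therefore inserts the operator $\frac{d|r_0|^2}{2d'}\,\partial_Y\delta P\,\partial_Y$ in the angular average and replaces $d'$ by $d'+2$. On functions of $H$, we have $\partial_Y\delta P\,\partial_Y=\delta Q_{ab}\partial_a\partial_b$, where $\partial_a=\partial/\partial H_a$. This proves smoothness. The set of $P$ with a given $Q$ is convex, so it also proves the dependence on $Q$ alone.

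Write $Y=P^{1/2}z$ with $z\in\mathbb R^{3n}$, and $u=h_0-|z|^2/2$. Each derivative is an integral over $(h_0,z)$ with weight
$$c_d\,(1+2u/d)_+^{d/2+j}.$$
Here $j$ is fixed, and $c_d$ is a normalised ratio of Gamma functions with an expansion in $1/d$.

This weight equals $e^u$ times a series in $1/d$ with polynomial coefficients. The remainder at order $\nu$ is at most $d^{-\nu}(e^u+e^{u/2})$ times a polynomial in $|u|$. For $|u|\le d^{1/4}$ this is Taylor's formula, and otherwise it follows from $1\le u^{4\nu}d^{-\nu}$.

For bounded $P$, the rest of the integrand is at most $\mathsf Ce^{\mathsf C|z|}$ and vanishes unless $h_0\le\mathsf C(1+|z|)$. The remainder is thus integrable. The cutoff $r_c$ plays no role, because contact requires $|r_0|\le1+\mathsf Cd^{-1/2}$. ∎

We need the first two terms. The radial measure is
$$\hat\varphi\,(1+2h_0/d)^{d/2-1}dh_0=\hat\varphi\,e^{h_0}\Big[1-\frac{h_0^2+2h_0}d+\dots\Big]dh_0 .$$
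Let $\langle\cdot\rangle_Q$ be the average in which $y_a=r_0\cdot w_a$ is replaced by a centred Gaussian vector of covariance $Q$, and let $B=\frac12Q_{ab}\partial_a\partial_b$. Expanding ${}_0F_1$ shows that the angular average is this Gaussian average with the insertion $1+(2h_0B-B^2)/d+\dots$. Hence
$$\Phi_d=\Phi_{(0)}+\frac{\Phi_{(1)}}d+\dots=\hat\varphi\int dh_0\,e^{h_0}g(h_0)\Big\langle\Big[1-\frac{(h_0-B)^2+2h_0}d+\dots\Big](W-1)\Big\rangle_Q . \tag{7}$$
The same formula holds for $\Phi_d^O$, with $OW$ in place of $W-1$.

Derivatives with respect to a symmetric matrix are taken symmetric. By Eq. (3), $2\,\partial/\partial Q_{ab}$ acts inside $\langle\cdot\rangle_Q$ as the operator $D_{ab}$ defined by
$$D_{tt}=\partial_t^2+\partial_t,\qquad D_{tt^*}=D_{t^*t}=\partial_t\partial_{t^*}+\partial_{t^*},\qquad D_{ab}=\partial_a\partial_b\ \text{ otherwise.} \tag{8}$$

We also need a rough bound for large $P$. The weight $|W|$ is bounded by $1$ or by the largest value of $\exp(n\sup|f|\,|r(t)\cdot\operatorname{Re}w_{t^*}|)$ over the contact times. At such a time $r(t)$ ranges over the unit ball, so
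$$\frac\rho d\int_{|r_0|\le r_c}dr_0\,|W|\le e^{o(d)}+\mathsf C\sum_t e^{\mathsf C|\operatorname{Re}w_{t^*}|^2/d}.$$
Since $\operatorname{Re}w_{t^*}$ is Gaussian, all moments of $\Phi_d^O$ and of $\partial\Phi_d/\partial x$ are $e^{o(d)}$. By Lemma 1 and the Cauchy–Schwarz inequality, the event that some $|x_a|$ or $|x'_a|$ exceeds $\mathsf C\sqrt d$ contributes $O(e^{-\mathsf cd})$ to every average below. We omit these contributions.

### D. The loop equation

For a compactly supported function of $U$ times a polynomial in $\tilde U$, the integral (5) converges absolutely, because $e^{d\mathbb E'\Phi_d}$ is a characteristic function. Integration by parts gives $\mathbb E[\partial\Theta+\Theta\,\partial\mathcal A]=0$. The moment bounds above allow us to remove the support restriction.

Take $\Theta=x_{b\mu}\psi(q)$ with $\psi$ a polynomial, differentiate with respect to $x_{a\mu}$, and sum over $\mu$. With $\Sigma_d=2\,\partial\Phi_d/\partial Q$, we obtain the exact matrix identity
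$$\mathbb E\Big[\big\{1-Kq+\Sigma_d(Q)\,(q-S)\big\}\,\psi(q)\Big]+\frac2d\,\mathbb E\big[\psi'(q)\,q\big]=0 . \tag{9}$$

## IV. Large-dimensional expansion of the loop equation

### A. Leading order and the effective process

Call a matrix *causal* if it has the form
$$\alpha=\begin{pmatrix}C&R\\R^T&0\end{pmatrix},$$
with $C$ positive definite and $R_{ts}=\alpha_{ts^*}=0$ for $t\le s$. Given such a matrix and sources $\lambda_a$, define the gap process
$$h_t=h_0+C_{tt}+z_t+2\sum_{s<t}R_{ts}f(h_s)+\lambda_t,\qquad t\ge1, \tag{10}$$
where $z$ is centred Gaussian with covariance $2C$. For a differential operator $\mathcal D$ in $\partial_a=\partial/\partial\lambda_a$, set
$$[\![\mathcal D;O]\!]=\hat\varphi\int dh_0\,e^{h_0}g(h_0)\;\mathcal D\,\mathbb E_z\Big[O(h)\,e^{\sum_t\lambda_{t^*}f(h_t)}\Big]\Big|_{\lambda=0}. \tag{11}$$
We write $[\![\mathcal D]\!]$ when $O=1$ and $\mathcal D$ has no constant term. In words, $\partial_{t^*}$ inserts the force at time $t$, and $\partial_t$ measures the response to a shift of the gap at time $t$.

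These brackets are the Gaussian averages in Eq. (7) at $Q=2\alpha$. To see this, condition on the position components $y$. The response components $\tilde y$ then have mean $R^TC^{-1}y$ and covariance $-2R^TC^{-1}R$. For any vector $v$,
$$\gamma_{2C}(y)\,\mathbb E[e^{v\cdot\tilde y}\mid y]=\gamma_{2C}(y-2Rv).$$
With $v_t=f(H_t+\lambda_t)$, the change of variables $z=y-2Rv$ is triangular with unit Jacobian and gives Eq. (10).

Dropping all fluctuations in Eq. (9) leads to
$$(K-\Sigma)\,\alpha=1,\qquad \Sigma_{ab}=[\![D_{ab}]\!]. \tag{12}$$
The only non-zero blocks of $\Sigma$ are $\Sigma_{t^*s^*}=2\mathcal M_C(t,s)$, the block $M_{ts}=\Sigma_{t^*s}$ with $s\le t$, and its transpose. Hence
$$R=(A-M)^{-1},\qquad C=R\,(\Gamma+2\mathcal M_C)\,R^T .$$
The kernels up to time $t$ involve $C$ and $R$ up to time $t$, and determine them up to time $t+1$. There is therefore exactly one causal solution, which we call $\alpha$.

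This is the DMFT of Ref. [3], with $M$ the discrete form of $2(\mathcal M_R-\kappa)$. From now on $B=\alpha_{ab}\partial_a\partial_b$.

### B. Causality

Define the following operators on symmetric matrices:
$$V_{ab,kl}=[\![D_{ab}D_{kl}]\!],\qquad G_{ab,kl}=\alpha_{ak}\alpha_{bl}+\alpha_{al}\alpha_{bk},\qquad L=\tfrac14GV . \tag{13}$$
Equivalently, $LX=\frac12\alpha(VX)\alpha$.

**Lemma 4.** $L^{2n}=0$.

*Proof.* A force does not respond to a later shift of the gap. Hence $V_{a'b',kl}$ vanishes unless its latest index is a response index, say $t^*$.

Label each matrix entry by the later of its two indices, and rank the labels in the order
$$(n-1)^*,\dots,0^*,1,\dots,n .$$
Consider a non-zero term $\alpha_{aa'}\alpha_{bb'}V_{a'b',kl}X_{kl}$. By causality of $\alpha$, any response index among $a,b$ is earlier than its primed partner, and hence earlier than $t^*$.

If $t^*$ is $k$ or $l$, the label of $(a,b)$ is thus a position index or a response index earlier than $t^*$. If $t^*$ is $a'$ or $b'$, one of $a,b$ is a position index later than $t^*$, and so later than $k$ and $l$. In both cases $L$ strictly raises the rank, and there are $2n$ ranks. ∎

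### C. Concentration

Let $\delta q=q-\alpha$, and let $\|\cdot\|_p$ denote the $p$-th moment norm. By isotropy and Lemma 1, $\|S\|_p=O(d^{-1/2})$.

**Lemma 5.** *For every $p$, $\|\delta q\|_p=O(d^{-1/2})$. The real Gram matrix $P$ concentrates at the same rate around a fixed matrix with $Q=2\alpha$.*

*Proof.* The second claim follows from the first. Indeed, the entries of $P$ are built from real and imaginary parts of $q$ and $q'$, from Gaussian quadratic forms, and from scalar products of independent isotropic vectors.

We prove the first claim by induction on $n$. Entries with two response indices are Gaussian quadratic forms of mean zero, and satisfy the bound. On passing from horizon $n-1$ to $n$, each response vector changes by a multiple of $x_{(n-1)^*}$. This Gaussian vector is independent of $U(1),\dots,U(n-1)$. The induction hypothesis thus covers all entries that do not carry the index $n$.

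The weight $W$ does not involve $x_n$. By Lemma 3, $\Sigma_d(Q)-\Sigma$ is therefore $O(d^{-1/2})$ in every moment norm, and its column $n$ vanishes. Subtracting Eq. (12) from row $a=(n-1)^*$ of Eq. (9) gives
$$A_{n-1,n}\,\mathbb E[\delta q_{nb}\,\psi]=\mathbb E[Z_b\psi]+\frac2d\,\mathbb E[(\psi'q)_{ab}],$$
$$Z_b=\sum_{k\ne n}\big\{-K_{ak}\delta q_{kb}+(\Sigma_d)_{ak}(q-S)_{kb}-\Sigma_{ak}\alpha_{kb}\big\}.$$

For $b\neq n$ we know that $\|Z_b\|_p=O(d^{-1/2})$. Choose $\psi=\delta q_{nb}^{2p-1}$ with $p$ an integer, and let $\omega=\|\delta q_{nb}\|_{2p}$. Hölder's inequality gives
$$|\mathbb E\,\delta q_{nb}^{2p}|\le\mathsf C\big(d^{-1/2}\omega^{2p-1}+d^{-1}\omega^{2p-2}\big).$$

Since $\eta$ is independent of $U$, we have $\|\operatorname{Im}\delta q_{nb}\|_{2p}=O(d^{-1/2})$. Every complex number $u$ satisfies
$$\big||u|^{2p}-u^{2p}\big|\le2p\,|\operatorname{Im}u|\,|u|^{2p-1}.$$
The previous bound therefore holds for $\omega^{2p}$ itself, which implies $\omega=O(d^{-1/2})$.

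This in turn gives $\|Z_n\|_p=O(d^{-1/2})$, and the same argument applies to $b=n$. ∎

### D. Expansion to all orders

Let $\delta\Sigma=\Sigma_d(Q)-\Sigma$. Multiply Eq. (9) by $\alpha$ and use $\mathbb E'S=0$. The result is
$$\mathbb E[\delta q\,\psi]=\mathbb E\big[\alpha\,\delta\Sigma\,(\alpha+\delta q-S)\,\psi\big]+\frac2d\,\mathbb E[\alpha\psi'q]. \tag{14}$$
With $\delta Q=\delta q+\delta q'-S-S^T$, Eq. (7) gives
$$\delta\Sigma_{ab}=\tfrac12V_{ab,kl}\,\delta Q_{kl}+\tfrac18[\![D_{ab}(\delta Q_{kl}D_{kl})^2]\!]+\frac1d\Sigma^{\rm geo}_{ab}+\dots, \tag{15}$$
$$\Sigma^{\rm geo}_{ab}=2\frac{\partial\Phi_{(1)}}{\partial Q_{ab}}=[\![\,-\{(h_0-B)^2+2h_0\}D_{ab}+2(h_0-B)\partial_a\partial_b\,]\!].$$

Assign weight $1$ to $\delta q$, $\delta q'$ and $S$, and weight $2$ to $1/d$. By Lemmas 3 and 5, dropping the terms of weight at least $2\nu$ causes an error $O(d^{-\nu})$.

To eliminate $S$, average over an orthogonal transformation of $x'$. Odd moments of a Haar orthogonal matrix vanish. Its moments of degree $2j$ are sums over pairs of index pairings, with coefficients rational in $d$ and of size $O(d^{-j})$ [19]. A monomial of degree $2j$ in $S$ thus becomes a polynomial in $q,q'$ with such coefficients. This operation does not lower the weight.

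Let $m_j=\mathbb E\,\delta q^{\otimes j}$, which has weight $j$, and let $m_0=1$. Taking for $\psi$ a monomial of degree $j-1$ in $\delta q$, we find
$$(1-2L)\,m_1=\dots,\qquad (1-L)\,m_j=(Lm_1)\otimes m_{j-1}+\frac1d\sum G\otimes m_{j-2}+\dots\quad(j\ge2). \tag{16}$$
Here $L$ acts on the first tensor factor, and the sum runs over the $j-1$ ways of pairing that factor with another. The dots denote products of moments and powers of $1/d$ of total weight larger than $j$.

Both operators on the left are invertible by Lemma 4. Each substitution of Eq. (16) replaces a moment by moments of lower degree or raises the weight. After finitely many substitutions, only integer powers of $1/d$ and terms of weight at least $2\nu$ remain.

Every $m_j$ therefore has an expansion in $1/d$ to all orders. The same Taylor expansion, applied to Eq. (6), treats pair observables.

### E. The first correction

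Write $m_1=\alpha^{(1)}/d+O(d^{-2})$ and $m_2=\chi/d+O(d^{-2})$. Higher moments are $O(d^{-2})$, by Lemma 5 and the absence of half-integer powers. Eq. (16) with $j=2$ is a Bethe–Salpeter equation:
$$\chi=G+L\chi . \tag{17}$$
We also introduce the ladder vertex
$$\Lambda=V(1-L)^{-1}=V+\tfrac14VGV+\dots,$$
which satisfies $V\chi=\Lambda G$.

Isotropy gives $d\,\mathbb E[S_{ab}S_{kl}]\to\alpha_{ak}\alpha_{bl}$. Consequently
$$d\,\mathbb E\,\delta Q\to2\alpha^{(1)},\qquad d\,\mathbb E[\delta Q\otimes\delta Q]\to2(\chi+G),\qquad d\,\mathbb E[\delta Q\otimes(\delta q-S)]\to\chi+G .$$
The first two limits, together with Eq. (7), show that the $1/d$ term of $\mathbb E\Phi_d^O$ is $[\![\mathcal L;O]\!]$, where
$$\mathcal L=-(h_0-B)^2-2h_0+\alpha^{(1)}_{kl}D_{kl}+\tfrac14(\chi+G)_{kl,k'l'}D_{kl}D_{k'l'} . \tag{18}$$

Now take $\psi=1$ in Eq. (14). By the third limit, the term $\frac12\alpha(V\delta Q)(\delta q-S)$ contributes $\alpha\Omega\alpha/d$, with
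$$\Omega_{ab}=(V+\Lambda)_{ak,bl}\,\alpha_{kl}.$$
The remaining term is $\alpha(\mathbb E\,\delta\Sigma)\alpha$, given by Eq. (15). Altogether,
$$\alpha^{(1)}=\alpha\,\Sigma^{(1)}\alpha,\qquad \Sigma^{(1)}_{ab}=[\![\,\mathcal LD_{ab}+2(h_0-B)\partial_a\partial_b\,]\!]+\Omega_{ab}. \tag{19}$$
The unknown $\alpha^{(1)}$ enters the right side only as $2L\alpha^{(1)}$. By Lemma 4 the solution is unique.

## V. Derivation via the path integral

We now rederive Eqs. (17) and (19) by a formal saddle-point calculation. The truncated virial functional of Ref. [3], for a density of trajectories $\Pi$, is
$$\mathcal F=-\int\Pi\,\Big(\frac d2\operatorname{tr}Kq+\log\Pi\Big)+\frac d2\iint\Pi\,\Pi'\,\Phi_d .$$

Let $q$ have mean $\alpha$ and covariance $\chi/d$ under $\Pi$, both now treated as variational parameters. For Gaussian vectors, the entropy is $\frac d2\log\det\alpha$ up to a constant, and $\chi=G$. Changing the covariance of $q$ lowers the entropy by the relative entropy of two Gaussian laws. Expanding the interaction to second order in $\delta Q$, we obtain
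$$\begin{aligned}\mathcal F={}&\frac d2\big[\log\det\alpha-\operatorname{tr}K\alpha+\Phi_{(0)}(2\alpha)\big]+\frac12\Phi_{(1)}(2\alpha)+\frac18\operatorname{Tr}V(\chi+G)\\&-\frac12\operatorname{Tr}\big[G^{-1}\chi-1-\log G^{-1}\chi\big]+O(1/d),\end{aligned}$$
where $\operatorname{Tr}$ is the trace over symmetric matrices.

Stationarity in $\chi$ gives $\chi^{-1}=G^{-1}-V/4$, which is Eq. (17). The term of order one then becomes
$$\mathcal F_1=\tfrac12\Phi_{(1)}(2\alpha)+\tfrac12\operatorname{Tr}L-\tfrac12\operatorname{Tr}\log(1-L). \tag{20}$$

Apply $2\,\partial/\partial\alpha$ before imposing causality. The first term of Eq. (20) gives $\Sigma^{\rm geo}$. Varying $V$ inside $L$ gives the term of $\Sigma^{(1)}$ that contains $\chi+G$, and varying $G$ gives $\Omega$. The extensive part of $\mathcal F$, evaluated at $\alpha+\alpha^{(1)}/d$, contributes $-\alpha^{-1}\alpha^{(1)}\alpha^{-1}+V\alpha^{(1)}$. Setting the sum to zero reproduces Eq. (19).

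This calculation applies equally in continuous time. Sums become integrals, $\partial_a$ becomes a functional derivative, and the first-order terms in Eq. (8) acquire a factor $\delta(t-t')$. Equal-time responses vanish by the Itô convention.

The vectorial equations of Ref. [3] follow from a Gaussian $\Pi$. Used at finite $d$, they replace $\chi$ by $G$ and $\Lambda$ by $V$. This already changes the $1/d$ term after one step. For an observable $O(h_1)$, Eq. (18) shows that the omitted contribution is
$$\frac{\hat\varphi}{4d\,A_{01}^4}\,[\![D_{11}^2;O]\!]\int dh\,e^hg(h)f(h)^4 .$$

## VI. Summary of the results

Secs. III and IV prove the following statement.

**Theorem.** *Assume the hypotheses of Sec. II and either ensemble (E) or (MK), at any $\hat\varphi>0$. Let $X$ be a polynomial in $q$ or a pair observable. There are coefficients $X_0,X_1,\dots$ such that, for every $\nu$ and all large $d$,*
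$$\limsup_{N\to\infty}\Big|\langle X\rangle-\sum_{j<\nu}\frac{X_j}{d^j}\Big|\le\frac{\mathsf C_\nu}{d^\nu}.$$
*Up to errors $O(d^{-2})$,*
$$\langle q\rangle=\alpha+\frac{\alpha^{(1)}}d,\qquad \langle\delta q\otimes\delta q\rangle=\frac\chi d,\qquad \langle X_O\rangle=[\![1;O]\!]+\frac1d[\![\mathcal L;O]\!]. \tag{21}$$

The coefficients are obtained in three steps.

1. Solve the DMFT, Eqs. (10)–(12), for $\alpha$. This is the only nonlinear step.
2. Evaluate the vertex $V$ of Eq. (13) in the scalar process (10), using the operators (8). Then $\chi=\sum_{j<2n}L^jG$.
3. Solve the linear equation (19), with $\mathcal L$ given by Eq. (18). This requires correlations and responses of the same process with at most six derivatives.

The entry $\alpha^{(1)}_{tt}$ is the correction to the rescaled MSD, and $\alpha^{(1)}_{ts^*}$ is the correction to the response.

In the Euclidean case, the initial ensemble entered only through two static facts in Lemma 2. With probability $1-e^{-\mathsf cd}$, the local neighbourhood can be coupled to the Poisson tree, and the particle is not crowded. The theorem therefore extends to any homogeneous Euclidean ensemble with these properties. For a Boltzmann measure with $\beta_0>0$ they are a quantitative form of the virial truncation used in Ref. [3], and we do not prove them.

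## VII. Limit cases and applications

### A. A sum rule

For $n=2$, differentiating Eq. (1) with respect to a force applied at time $0$ gives an exact relation in any $d$. The self-energy entry $(1^*,1)$ must equal the pair average of $f+r^2f'$ at time $1$. At order $1/d$ this requires
$$\Sigma^{(1)}_{1^*1}=[\![\mathcal L;f(h_1)+f'(h_1)]\!]+2[\![1;h_1f'(h_1)]\!].$$

The first term on the right is $[\![\mathcal LD_{1^*1}]\!]$. Causality reduces $\Lambda$ to $V$ in $\Omega_{1^*1}$, so
$$\Omega_{1^*1}=2[\![(B+2\alpha_{1k}\partial_k+\alpha_{11})\,\partial_1\partial_{1^*}]\!].$$
The other terms of Eq. (19) thus add up to
$$2[\![(h_0+2\alpha_{1k}\partial_k+\alpha_{11})\,\partial_1\partial_{1^*}]\!].$$
By Gaussian integration by parts, this equals $2[\![1;h_1f'(h_1)]\!]$, as required.

### B. The non-Gaussian parameter and the Lorentz gas

The non-Gaussian parameter is
$$a_2(t)=\frac d{d+2}\,\frac{\langle q_{tt}^2\rangle}{\langle q_{tt}\rangle^2}-1 .$$
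It vanishes in the DMFT. Since $\chi-G=\frac14G\Lambda G$, Eq. (21) gives
$$d\,a_2(t)=\frac{\alpha_{ta}\alpha_{tb}\,\Lambda_{ab,kl}\,\alpha_{tk}\alpha_{tl}}{C_{tt}^2}+O(1/d)=\frac1{C_{tt}^2}\sum_{j\ge1}(L^jG)_{tt,tt}+O(1/d). \tag{22}$$

In the random Lorentz gas, one tracer moves among fixed Poisson obstacles of intensity $\rho g$. Our proof applies with $x'=0$, and hence with $Q=q$ and $S=0$.

Give this model the parameters $(\hat\varphi/2,A/2,\Gamma/2)$. Its mean-field solution is then $2\alpha$, with the same gap process as the liquid. This is the known equivalence at $d=\infty$ [8]. Its vertex is $V/2$ and its Gaussian covariance is $4G$, so its ladder operator is $2L$. Therefore
$$d\,a_2^{\rm Lorentz}(t)=\frac1{C_{tt}^2}\sum_{j\ge1}2^j\,(L^jG)_{tt,tt}+O(1/d). \tag{23}$$

At low density the two non-Gaussian parameters differ by a factor $2$ at all times, and each further rung of the ladder brings another factor $2$. This accounts for the absence of a simple mapping between the two models observed in Ref. [11].

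The operator $1-2L$ is also the linearisation of the mean-field equation. A long-time singularity of its inverse would thus enter the fluctuations of the Lorentz gas directly, but need not enter those of one particle in the liquid. We do not analyse the long-time limit here.

### C. Dilute Brownian hard spheres

This example uses the formal continuous-time equations and lies outside the theorem. Take $T=\hat\zeta=1$ and an equilibrium initial condition. At first order in $\hat\varphi$ we have $\Lambda=V$, $C_{ts}=\min(t,s)$, and $R_{ts}=1/2$ for $t>s$.

Define
$$\hat\varphi\,\Psi(J,t)=[\![\exp(2J\alpha_{ta}D_{ab}\alpha_{tb})-1]\!],$$
and let $\Psi_2$ be the coefficient of $J^2$ in $\Psi$. Eq. (22) reads $d\,a_2=\hat\varphi\Psi_2/(2t^2)$.

The exponential operator amounts to an average over the sources
$$\lambda_{s^*}=b(s),\qquad \dot\lambda_s=2b(s),\qquad b(s)=\beta+2Js,$$
where $\beta$ is a centred Gaussian variable of variance $J$. The gap diffuses with drift $1+2b$, is reflected at $0$, and carries the weight $\exp\int bf\,ds$. Write its weighted density as $e^{h-2\int_0^sb}\,u(h,s)$. Then
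$$\partial_su=u''+(1-2b)u',\qquad u'(0,s)=b\,u(0,s),\qquad u(h,0)=1 .$$
The factor $e^{-2\int_0^tb}$ shifts the mean of $\beta$. After this shift, $\partial_t\Psi=\mathbb E_\beta[\beta\,u(0,t)]$, with $b(s)=\beta-2J(t-s)$.

For constant $b=\beta$, let $m=\frac12+\sqrt{z+(\frac12-\beta)^2}$. The Laplace transforms of $u$ and of the Green function ending at $h=0$ are
$$\hat u=\frac1z\Big(1-\frac\beta m\,e^{-(m-\beta)h}\Big),\qquad \hat\pi=\frac{e^{-(m-1+\beta)h}}m .$$
To first order in $J$, the term $-2J(t-s)$ adds
$$-2J\Big[2\int_0^\infty dh\,\partial_z\hat\pi\;\hat u'+\partial_z\hat\pi(0)\,\hat u(0)\Big]$$
to $\hat u(0)$. Collecting the order $J^2$, with $\sigma=\sqrt{1+4z}$, we find
$$\int_0^\infty dt\,e^{-zt}\,t^2\,[d\,a_2(t)]=2\hat\varphi\;\frac{3\sigma^3+5\sigma^2+11\sigma+3}{z^2\,\sigma^3(1+\sigma)^3}. \tag{24}$$
Hence $d\,a_2\simeq\frac25\hat\varphi\sqrt{t/\pi}$ at short times, and $d\,a_2\simeq11\hat\varphi/(2t)$ at long times.

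## VIII. Conclusions

We have extended the out-of-equilibrium DMFT of Ref. [3] to an expansion in $1/d$ and obtained its first correction in closed form. The correction combines the geometry of the contact shell, the fluctuations of the overlap between two particles, and a ladder of non-Gaussian fluctuations of each particle. All three are computed from the scalar process that solves the problem at $d=\infty$.

The proof does not control its constants as the time step goes to zero or as the time horizon grows. It also leaves out hard cores, noiseless dynamics, and the static properties of Euclidean Boltzmann measures stated in Sec. VI. Effects that are exponentially small in $d$, such as hopping, are invisible at every order.

A natural next step is to solve Eqs. (17)–(19) numerically, starting from the solutions of Ref. [5], and to compare the results with the data of Ref. [11].
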